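\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\op}{{\rm op}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Bi-Lipschitz rigidity of the rank metric]{Bi-Lipschitz rigidity of the rank metric and embeddings of II$_1$-factors}
\author{Claude}
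\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that arbitrary maps of small distortion between rank metrics give rise to ring homomorphisms. If finite sets of $n\times n$ matrices over a ring $A$ embed with distortion $n^{o(1)}$ into matrices over a regular rank ring $B$, then $A$ has a unital homomorphism into a rank ultraproduct of amplifications of $B$ or of $B^{\op}$. For fields and Murray--von Neumann algebras the converse holds, and the optimal distortion is either $1$ or at least a power of $n$. As an application, we construct a II$_1$-factor whose rank metric has no bi-Lipschitz embedding into the Murray--von Neumann algebra of any Connes embeddable factor.
\end{abstract}

\subjclass[2020]{46L10, 47L60, 16E50, 46B85}
\keywords{Murray--von Neumann algebra; rank metric; bi-Lipschitz embedding; determinant; Connes embedding problem}

\maketitle

\section{Introduction}

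\subsection{The rank metric and the Connes embedding problem}
Let $\cM$ be a II$_1$-factor with tracial state $\tau$, and let $S(\cM)$ be the Murray--von Neumann algebra of operators affiliated with it. The rank of $x\in S(\cM)$ is $\rho(x)=\tau(l(x))$, where $l(x)$ is the left support of $x$. The function $\rho(x-y)$ is von Neumann's rank metric \cite{vN}.

Huang, Kudaybergenov and Sukochev \cite{HKS} proved that every linear or conjugate-linear rank isometry of $S(\cM)$ onto $S(\cN)$ has the form $x\mapsto aJ(x)b$, with $J$ a Jordan $*$-isomorphism. From this they deduced the Harris--Kadison conjecture on determinant-preserving maps. Thus the rank metric, together with the linear structure, determines the factor up to Jordan $*$-isomorphism. We consider the following question.
\begin{quote}\it
What remains of this rigidity if the linear structure is discarded and distances are known only up to a constant factor?
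\end{quote}
A map $f$ is a \emph{bi-Lipschitz embedding} if, for some $K\ge1$,
\[
K^{-1}\rho(x-y)\le \rho(f(x)-f(y))\le K\rho(x-y)\quad\text{for all }x,y.
\]
Such maps can be far from affine (Example \ref{shear}), and their definition involves neither the norm nor the involution. To our knowledge, no two II$_1$-factors have previously been shown to have bi-Lipschitz inequivalent rank metrics. Our first result provides such factors.

\begin{theorem}\label{connes}
Every separable II$_1$-factor is contained in a separable McDuff II$_1$-factor $\cM$ with the following property. If $\cN$ is a II$_1$-factor and $(\cM,\rho)$ admits a bi-Lipschitz embedding into $(S(\cN),\rho)$, then $\cM$ or $\cM^{\op}$ embeds into a tracial ultraproduct of amplifications of $\cN$.

In particular, there is a separable II$_1$-factor whose rank metric has no bi-Lipschitz embedding into $S(\cN)$ for any Connes embeddable II$_1$-factor $\cN$.
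\end{theorem}

The embedding is not assumed to be additive, surjective or measurable. The last assertion uses the negative solution of the Connes embedding problem \cite{MIP}. It applies, for instance, when $\cN$ is the hyperfinite factor $\cR$ or a free group factor.

Our strategy is to extract a ring homomorphism from the embedding, and then to make it unitary by minimizing a Fuglede--Kadison determinant. The second step follows Bachner \cite{Ba}, who introduced this method for matrices in his construction of groups that are not linear sofic. The first step is the main contribution of this paper, and it works for all rings.

\subsection{Bi-Lipschitz rigidity of the rank metric}
Hua's fundamental theorem \cite{Hua} recovers a division ring from the rank metric on its matrices. There are versions for non-surjective adjacency preservers \cite{SPS} and for isometric embeddings of Grassmann graphs \cite{Pa}. In all of them, some distances are preserved exactly. For Banach spaces, Ribe's theorem \cite{Ri} shows that much weaker metric information already determines the local linear structure. We prove an analogue of Ribe's theorem for the rank metric.

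Let $A$ be a unital ring with a faithful rank function and let $B$ be a rank ring (see Section \ref{prelim}). Ranks of matrices are not normalized: the identity of $\bM_n(A)$ has rank $n$. Let $c_n(A,B)\in[1,\infty]$ be the infimum of all $c$ such that every finite set $X\subset\bM_n(A)$ admits a map $g:X\to\bM_r(B)$, for some $r$, and a number $\lambda>0$ with
\[
\lambda\rho(x-y)\le\rho(g(x)-g(y))\le c\lambda\rho(x-y),\qquad x,y\in X.
\]

\begin{theorem}\label{rigidity}
Consider the following conditions.
\begin{enumerate}
\item[(i)] $\liminf_{n\to\infty}\log c_n(A,B)/\log n=0$.
\item[(ii)] There is a unital ring homomorphism from $A$ into a rank ultraproduct of amplifications of $B$, or into a rank ultraproduct of amplifications of $B^{\op}$.
\item[(iii)] $c_n(A,B)=1$ for all $n$.
\end{enumerate}
Then {\rm(i)} implies {\rm(ii)}. If $A$ has only one rank function, for example if $A$ is a field or $A=S(\cM)$ for a II$_1$-factor $\cM$, then the three conditions are equivalent. In this case, either $c_n(A,B)=1$ for all $n$, or there is $\eta>0$ such that $c_n(A,B)\ge n^\eta$ for all large $n$.
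\end{theorem}

The theorem has content even for finite fields: matrices over $\mathbb F_p$ need polynomial distortion to embed into matrices over a field of any other characteristic (Corollary \ref{char}). It also gives a metric characterization of approximability by matrices in the rank metric (Remark \ref{sofic}). For other dichotomies of this kind in metric geometry, see \cite{Me}.

The proof of Theorem \ref{rigidity} has three steps.
\begin{enumerate}
\item We average the pulled-back metric over a solvable group of isometries. Such averaging goes back to \cite{AMM}.
\item We find a scale at which the averaged metric is almost additive, as in \cite{BMW,LR}.
\item We read off the ring operations from the triangular idempotents of $\bM_4(A)$, using graphs of module maps as in von Neumann's coordinatization \cite{vN}.
\end{enumerate}
The full isometry group is in general not amenable, so we cannot obtain an isometric copy of $\bM_4(A)$ by averaging. The point is that the few distances controlled by triangular matrices suffice.

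\section{Preliminaries}\label{prelim}

\subsection{Rank rings}
A \emph{rank function} on a unital ring $A$ is a Sylvester matrix rank function, that is, a non-negative function $\rho$ on rectangular matrices over $A$ such that $\rho(1)=1$ and
\[
\rho(xy)\le\min\{\rho(x),\rho(y)\},\qquad
\rho\begin{pmatrix}x&z\\0&y\end{pmatrix}\ge\rho\begin{pmatrix}x&0\\0&y\end{pmatrix}=\rho(x)+\rho(y).
\]
It is subadditive. It is \emph{faithful} if it vanishes only on zero matrices. A \emph{rank ring} is a unital von Neumann regular ring $B$ with a faithful rank function. The opposite ring $B^{\op}$ is a rank ring, and transposition is an isometry of $\bM_r(B^{\op})$ onto $\bM_r(B)$.

An \emph{amplification} of $B$ is a ring $p\bM_r(B)p$, where $p\neq0$ is an idempotent, with the rank function $\rho/\rho(p)$. The \emph{rank ultraproduct} of rank rings $B_i$ along an ultrafilter $\omega$ is the quotient of $\prod B_i$ by the ideal $\{(x_i):\lim_\omega\rho(x_i)=0\}$. It is again a rank ring. Index sets are arbitrary. Replacing $\omega$ by its product with a free ultrafilter on $\mathbb N$, we may always assume that there are numbers $\delta_i>0$ with $\lim_\omega\delta_i=0$.

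For a II$_1$-factor $\cN$, the algebra $S(\cN)$ is a rank ring whose amplifications are the algebras $S(\cN^t)$, $t>0$. Its rank function is unique. Indeed, any rank function takes the same value on a square matrix and on its left support. On projections it is additive and invariant under equivalence, so it equals the trace.

Let $D$ be a rank ring. We put $\dim xD=\dim Dx=\rho(x)$ and use the following standard facts \cite[Chapters 1, 2 and 16]{Go}. Sums and intersections of two principal right ideals are principal, and so are kernels and images of module maps between them. The dimension is invariant under isomorphisms, additive on direct sums, and zero only on the zero ideal. The same holds on the left. The right annihilator of a principal left ideal $L$ has dimension $1-\dim L$.

\begin{lemma}\label{between}
Let $x,w,w'\in D$ with $ww'w=w$, and put $\varepsilon=\rho(x)+\rho(w-x)-\rho(w)$. Then
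\[
\rho(x-ww'x)\le\varepsilon,\qquad \rho(x-xw'w)\le\varepsilon .
\]
If $\varepsilon=0$, then $xD\subset wD$ and $Dx\subset Dw$. If $\varepsilon=0$ and $w=1$, then $x^2=x$.
\end{lemma}

\begin{proof}
The ideal $V=xD+wD=xD+(w-x)D$ has dimension at most $\rho(w)+\varepsilon$. Left multiplication by $1-ww'$ on $V$ has kernel $wD$ and image $(x-ww'x)D$. This gives the first inequality, and the second is symmetric. If $w=1$ and $\varepsilon=0$, then $xD\cap(1-x)D=0$, so $x(1-x)=0$.
\end{proof}

\begin{lemma}\label{twoidem}
For idempotents $p,q\in D$ we have $\rho(p-q)=\dim(Dp+Dq)-\dim(pD\cap qD)$.
\end{lemma}

\begin{proof}
If $px=qx$, then $px\in pD\cap qD$ and $(1-p)x\in(1-p)D\cap(1-q)D$. Hence the right annihilator of $p-q$ is the direct sum of these two intersections. The second one is the right annihilator of $Dp+Dq$. Now compare dimensions.
\end{proof}

\subsection{Triangular presentations and wreath-like products}\label{groups}
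Consider a finite presentation of a group $\Lambda$ by cyclically reduced relators of length three. Let $\Sigma$ be the set of generators and their formal inverses. The \emph{link} is the multigraph on $\Sigma$ in which each relator $xyz$ contributes the edges $\{x,y^{-1}\}$, $\{y,z^{-1}\}$ and $\{z,x^{-1}\}$. The degree $\deg(s)=\deg(s^{-1})$ is the number of occurrences of $s^{\pm1}$ in the relators. Let $\lambda_1$ be the second smallest eigenvalue of the normalized Laplacian of the link.

A group $G$ is a \emph{wreath-like product} of $H$ and $C$ if there is an exact sequence
\[
1\to\bigoplus_{b\in C}H_b\to G\xrightarrow{\ \epsilon\ }C\to1
\]
with $H_b\cong H$ and $gH_bg^{-1}=H_{\epsilon(g)b}$ for all $g\in G$ and $b\in C$.

We need two known results.
\begin{enumerate}
\item[(A)] There is a non-elementary hyperbolic group with a triangular presentation whose link is connected and has $\lambda_1>5/6$.
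\item[(B)] If $\Lambda$ is a non-elementary hyperbolic group and $H$ is finitely generated, then some quotient of $\Lambda$ is a wreath-like product of $H$ and some group $C$.
\end{enumerate}
For (A), take $m$ generators and include each possible relator independently with probability $m^{-7/4}$. With probability tending to $1$, the group is infinite and hyperbolic \cite{Zu,AFL}, and $\lambda_1\to1$ in probability \cite[Section 7]{LS}. Such a group has property (T) \cite{Zu}, so it is non-elementary. Statement (B) is due to Chifan, Ioana, Osin and Sun; see \cite[Theorem 2.2(2)]{CDI}.

\section{Proof of Theorem \ref{rigidity}}

For a set $X$, let $\cC(X)$ be the closure, under pointwise convergence, of the set of functions
\[
(x,y)\mapsto\lambda\rho(g(x)-g(y)),\qquad \lambda>0,\quad r\ge1,\quad g:X\to\bM_r(B).
\]
Its elements are pseudometrics. Block diagonal sums of maps give positive rational combinations, so $\cC(X)$ is a closed convex cone. The pull-back of an element of $\cC(X)$ under any map $Y\to X$ belongs to $\cC(Y)$.

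Let $G_n$ be the group of upper triangular matrices in $\bM_n(A)$ with diagonal entries $\pm1$. It is solvable.

\begin{lemma}\label{average}
Suppose that $c_n(A,B)<c<\infty$. Then there is a function $\ell$ on $\bM_n(A)$ such that $(x,y)\mapsto\ell(x-y)$ belongs to $\cC(\bM_n(A))$ and
\[
c^{-1}\rho(x)\le\ell(x)\le\rho(x),\qquad \ell(uxv)=\ell(x),\qquad x\in\bM_n(A),\ u,v\in G_n .
\]
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of $d\in\cC(\bM_n(A))$ with $c^{-1}\rho(x-y)\le d(x,y)\le\rho(x-y)$ for all $x,y$. It is convex, and compact by Tychonoff's theorem. On each finite set, these inequalities are satisfied by some element of $\cC(\bM_n(A))$. An ultralimit over finite sets shows that $\mathcal K\ne\emptyset$.

The maps $x\mapsto uxv+y$, with $u,v\in G_n$ and $y\in\bM_n(A)$, form a solvable group of rank isometries. It acts on $\mathcal K$ by affine homeomorphisms, so it has a fixed point $d$ by Day's theorem \cite{Day}. Put $\ell(x)=d(x,0)$.
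\end{proof}

Let $e_{kl}$ be the matrix units of $\bM_4(A)$. We write $e_k=e_{kk}$ and $e_I=\sum_{k\in I}e_k$. Let $\cI$ be the set of upper triangular idempotents in $\bM_4(A)$ whose diagonal entries are $0$ or $1$. The \emph{type} $I(e)$ of $e\in\cI$ is the set of positions at which its diagonal entry is $1$. As usual, $e\le f$ means $ef=fe=e$. In that case $f-e\in\cI$, and it has type $I(f)\setminus I(e)$.

If $e\in\cI$ has type $I$, then $u=ee_I+(1-e)(1-e_I)$ belongs to $G_4$ and $eu=ue_I$. Thus
\begin{equation}\label{conj}
e=ue_Iu^{-1}\quad\text{for some }u\in G_4 .
\end{equation}

\begin{lemma}\label{scale}
Assume condition {\rm(i)} of Theorem \ref{rigidity}. Then there is $d\in\cC(\cI)$ such that
\begin{align}
d(e,f)&=|I(f)|-|I(e)| &&\text{for } e\le f,\label{D1}\\
d(e,1-e_{I(e)})&=4 &&\text{for } e\in\cI,\label{D2}\\
d(e_l+e_{kl},e_l)&=1 &&\text{for } k<l.\label{D3}
\end{align}
\end{lemma}

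\begin{proof}
Put $c=2c_n(A,B)$, and let $n\to\infty$ along a sequence with $\log c/\log n\to0$. Take $\ell$ from Lemma \ref{average} and put $m=\lfloor n/2\rfloor$. Let $J^s_{ij}\in\bM_n(A)$ have entries $1$ at the positions $(i+r,j+r)$, $1\le r\le s$, and $0$ elsewhere. For $s\le n/2$, define
\[
\varphi(s)=\frac1{m^2}\sum_{i,j=0}^{m-1}\ell(J^s_{ij}).
\]
Then $s/c\le\varphi(s)\le s$. Let $h$ be the largest integer with $4^h\le\sqrt n$. Since $\varphi(4^h)/\varphi(1)\ge4^h/c$, there is $s\in\{1,4,\dots,4^{h-1}\}$ with
\begin{equation}\label{good}
\varphi(4s)\ge4c^{-1/h}\varphi(s).
\end{equation}
Note that $c^{-1/h}\to1$.

For $x\in\bM_4(A)$, replace each entry $x_{kl}$ by the $s\times s$ block $x_{kl}1_s$. Let $\iota_{ij}(x)\in\bM_n(A)$ be the resulting $4s\times4s$ matrix, placed in rows $i+1,\dots,i+4s$ and columns $j+1,\dots,j+4s$, with zeros elsewhere. Put
\[
\nu_n(x)=\frac1{m^2\varphi(s)}\sum_{i,j=0}^{m-1}\ell(\iota_{ij}(x)).
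\]
The function $(x,y)\mapsto\nu_n(x-y)$ belongs to $\cC(\bM_4(A))$, so $\nu_n$ is subadditive. For $u,v\in G_4$ there are $\tilde u,\tilde v\in G_n$ with $\iota_{ij}(uxv)=\tilde u\,\iota_{ij}(x)\,\tilde v$. Hence
\begin{equation}\label{inv}
\nu_n(uxv)=\nu_n(x),\qquad u,v\in G_4 .
\end{equation}

We have $\iota_{ij}(e_{kl})=J^s_{i+(k-1)s,\,j+(l-1)s}$. Shifting the square of indices by at most $3s$ in each coordinate replaces at most $6sm$ terms of the sum, and each term lies in $[0,s]$. Therefore
\[
|\nu_n(e_{kl})-1|\le\frac{6s^2}{m\varphi(s)}\le\frac{6c\sqrt n}{m}\to0 .
\]
Also $\nu_n(1)=\varphi(4s)/\varphi(s)$, so $\liminf\nu_n(1)\ge4$ by \eqref{good}. Subadditivity gives
\[
\nu_n(1)-\sum_{k\notin I}\nu_n(e_k)\le\nu_n(e_I)\le\sum_{k\in I}\nu_n(e_k).
\]
Thus $\nu_n(e_I)\to|I|$. By \eqref{conj} and \eqref{inv}, $\nu_n(e)\to|I(e)|$ for all $e\in\cI$.

In particular, $\nu_n(e-f)$ is bounded in $n$ for $e,f\in\cI$. Let $d(e,f)$ be its limit along a fixed free ultrafilter. Then $d\in\cC(\cI)$, and \eqref{D1} and \eqref{D3} follow from the limits just computed. Finally, $e-(1-e_{I(e)})$ belongs to $G_4$, so \eqref{inv} gives \eqref{D2}.
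\end{proof}

\begin{lemma}\label{realize}
Let $d$ be as in Lemma \ref{scale}. There are a rank ultraproduct $D$ of amplifications of $B$ and a map $F:\cI\to D$ such that
\[
F(0)=0,\qquad F(1)=1,\qquad 4\rho(F(e)-F(f))=d(e,f).
\]
\end{lemma}

\begin{proof}
Choose maps $g_i:\cI\to\bM_{r_i}(B)$, numbers $\lambda_i>0$ and an ultrafilter $\omega$ such that
\[
d(e,f)=\lim_\omega\lambda_i\rho(g_i(e)-g_i(f)).
\]
We may assume that $g_i(0)=0$ and $w_i:=g_i(1)\neq0$. By regularity there is $w_i'$ with $w_iw_i'w_i=w_i$ and $w_i'w_iw_i'=w_i'$. Put
\[
p_i=w_iw_i',\qquad F_i(e)=p_ig_i(e)w_i'\in p_i\bM_{r_i}(B)p_i .
\]
Then $p_i$ is an idempotent, $F_i(0)=0$, $F_i(1)=p_i$ and $\lim_\omega\lambda_i\rho(p_i)=4$.

By \eqref{D1}, $d(0,e)+d(e,1)=d(0,1)$. Lemma \ref{between} therefore gives
\[
\lim_\omega\lambda_i\rho\bigl(g_i(e)-F_i(e)w_i\bigr)=0 .
\]
Right multiplication by $w_i$ preserves ranks on $p_i\bM_{r_i}(B)p_i$, because $yw_iw_i'=y$ there. Hence $\lim_\omega\lambda_i\rho(F_i(e)-F_i(f))=d(e,f)$. Take for $D$ the ultraproduct of the rings $p_i\bM_{r_i}(B)p_i$, and put $F=(F_i)$.
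\end{proof}

We fix these $D$ and $F$, and rescale ranks and dimensions in $D$ so that $\dim D=4$. The rank $\rk\theta$ of a module map $\theta$ is the dimension of its image. Put
\[
U(e)=F(e)D,\qquad E_k=U(e_k).
\]
By \eqref{D1} and Lemma \ref{between}, every $F(e)$ is an idempotent, and
\begin{equation}\label{mono}
\dim U(e)=|I(e)|,\qquad U(e)\subset U(f)\quad\text{for }e\le f .
\end{equation}
By \eqref{D2}, the ideals $U(e)$ and $U(1-e_{I(e)})$ span $D$. Their dimensions add up to $4$, so
\begin{equation}\label{transv}
D=U(e)\oplus U(1-e_{I(e)}).
\end{equation}
Taking $e=e_k$ and using \eqref{mono}, we see that the $E_k$ are independent. Comparing dimensions gives $U(e_I)=\bigoplus_{k\in I}E_k$, and in particular $D=E_1\oplus\dots\oplus E_4$. By \eqref{transv}, if $e$ has type $\{l\}$, then the coordinate projection maps $U(e)$ isomorphically onto $E_l$.

For $k<l$ and $a\in A$, consider the idempotent $q_{kl}(a)=e_l+ae_{kl}$. It has type $\{l\}$ and satisfies $q_{kl}(a)\le e_k+e_l$. So there is a module map $\theta_{kl}(a):E_l\to E_k$ with
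\[
U(q_{kl}(a))=\{v+\theta_{kl}(a)v:\ v\in E_l\}.
\]
Clearly $\theta_{kl}(0)=0$.

\begin{lemma}\label{steinberg}
For $i<j<k$ and $a,b\in A$ we have
\[
\theta_{ik}(ab)=\theta_{ij}(a)\theta_{jk}(b),\qquad \theta_{ik}(a+b)=\theta_{ik}(a)+\theta_{ik}(b).
\]
\end{lemma}

\begin{proof}
Let $a,b,x\in A$, and consider
\[
e=e_k+be_{jk}+ae_{ik},\qquad f_1=e_i+q_{jk}(b),\qquad f_2=q_{ij}(x)+q_{ik}(a-xb).
\]
The element $e\in\cI$ has type $\{k\}$, and each of $f_1,f_2$ is a sum of two orthogonal idempotents from $\cI$. Direct multiplication gives $e\le f_1$ and $e\le f_2$. By \eqref{mono} and a comparison of dimensions,
\begin{align*}
U(e)&\subset U(f_1)=E_i\oplus U(q_{jk}(b)),\\
U(e)&\subset U(f_2)=U(q_{ij}(x))\oplus U(q_{ik}(a-xb)).
\end{align*}
For $v\in E_k$, let $v+v_j+v_i$, with $v_j\in E_j$ and $v_i\in E_i$, be the unique element of $U(e)$ with $E_k$-component $v$. The first inclusion gives $v_j=\theta_{jk}(b)v$. The second gives
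\[
v_i=\theta_{ij}(x)v_j+\theta_{ik}(a-xb)v .
\]
Since $e$ does not depend on $x$, neither does $v_i$. Comparing with $x=0$, we obtain
\[
\theta_{ik}(a)=\theta_{ik}(a-xb)+\theta_{ij}(x)\theta_{jk}(b).
\]
The choice $a=xb$ proves the first identity. The choice $b=1$ then proves the second.
\end{proof}

Put $t_{kl}=\theta_{kl}(1)$. The same construction can be carried out in $D^{\op}$, that is, with the left ideals $DF(e)$. Denote the resulting maps by $t'_{kl}$.

\begin{lemma}\label{stable}
The ranks $\rk t_{kl}$ and $\rk t'_{kl}$ do not depend on the pair $k<l$, and their sum is $1$.
\end{lemma}

\begin{proof}
Let $p=F(q_{kl}(1))$ and $q=F(e_l)$. Then $pD\cap qD=\ker t_{kl}$ has dimension $1-\rk t_{kl}$. Likewise $\dim(Dp\cap Dq)=1-\rk t'_{kl}$, so $\dim(Dp+Dq)=1+\rk t'_{kl}$. By \eqref{D3} and Lemma \ref{twoidem},
\[
\rk t_{kl}+\rk t'_{kl}=1 .
\]
By Lemma \ref{steinberg}, $t_{14}$ factors through every $t_{kl}$. Hence $\rk t_{14}\le\rk t_{kl}$, and similarly $\rk t'_{14}\le\rk t'_{kl}$. Since the sums agree, both inequalities are equalities.
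\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
(i)$\Rightarrow$(ii). By Lemma \ref{stable}, at least one of $t_{14}$ and $t'_{14}$ is non-zero. Replacing $D$ by $D^{\op}$ and $B$ by $B^{\op}$ if necessary, we may assume that $W=\im t_{14}\neq0$. Lemma \ref{steinberg} gives $t_{14}=t_{12}t_{24}=t_{13}t_{34}$ and $t_{24}=t_{23}t_{34}$. All these maps have the same rank, so
\[
\im t_{12}=W,\qquad \ker t_{34}=\ker t_{14},\qquad \im t_{23}=\im t_{24}.
\]
For $a\in A$ we have $\theta_{14}(a)=t_{12}\theta_{24}(a)=\theta_{13}(a)t_{34}$. Thus $\theta_{14}(a)$ takes values in $W$ and vanishes on $\ker t_{14}$. So there is a unique $\pi(a)\in\operatorname{End}_D(W)$ with
\[
\theta_{14}(a)=\pi(a)t_{14}.
\]
The map $\pi$ is unital, and it is additive by Lemma \ref{steinberg}.

To prove that it is multiplicative, note that $\theta_{12}(a)t_{24}=\theta_{14}(a)=\pi(a)t_{12}t_{24}$. Hence $\theta_{12}(a)$ and $\pi(a)t_{12}$ agree on $\im t_{24}$. Moreover, $\theta_{24}(b)=t_{23}\theta_{34}(b)$ takes values in $\im t_{23}=\im t_{24}$. Therefore
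\[
\pi(ab)t_{14}=\theta_{12}(a)\theta_{24}(b)=\pi(a)t_{12}\theta_{24}(b)=\pi(a)\pi(b)t_{14},
\]
and $\pi$ is a ring homomorphism.

Write $W=(x_i)D$. By regularity of the coordinate rings, $W=pD$ for some $p=(p_i)$ in which every $p_i$ is an idempotent. So $\operatorname{End}_D(W)\cong pDp$ is a rank ultraproduct of amplifications, which proves (ii).

(ii)$\Rightarrow$(iii), when $A$ has only one rank function. Let $\pi$ be a homomorphism as in (ii), applied entrywise to matrices. Then $\rho\circ\pi$ is a rank function on $A$, so it equals $\rho$. Given a finite set $X\subset\bM_n(A)$, lift $\pi(X)$ to the coordinates of the ultraproduct, and transpose in the case of $B^{\op}$. We obtain maps from $X$ into matrices over $B$ whose rescaled distances converge to those of $X$. Their distortion tends to $1$.

The implication (iii)$\Rightarrow$(i) is trivial. Finally, the failure of (i) means that $c_n(A,B)\ge n^\eta$ for some $\eta>0$ and all large $n$.
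\end{proof}

We record what this says about single maps. Let $\bM_\infty(B)$ be the space of infinite matrices over $B$ with finitely many non-zero entries, equipped with the rank metric.

\begin{corollary}\label{qi}
Let $\cM$ and $\cN$ be II$_1$-factors. Suppose that one of the following holds:
\begin{enumerate}
\item $\bM_\infty(S(\cM))$ embeds quasi-isometrically into $\bM_\infty(S(\cN))$;
\item $\cM$ has non-trivial fundamental group and admits a bi-Lipschitz embedding into $S(\cN)$.
\end{enumerate}
Then there is a unital rank-preserving ring embedding of $S(\cM)$ into a rank ultraproduct of algebras $S(\cN^{t_i})$, or into its opposite.
\end{corollary}

\begin{proof}
In case (1), let $f$ be the embedding and $K$ its multiplicative constant. The maps $x\mapsto f(x\otimes1_k)$, with $k\to\infty$, show that $c_n(S(\cM),S(\cN))\le K^2$. In case (2), every $\bM_n(\cM)$ is isomorphic to a corner of $\cM$, and it is rank dense in $\bM_n(S(\cM))$. So $c_n$ is again bounded. Theorem \ref{rigidity} gives a unital homomorphism, which preserves rank by uniqueness of the rank function.
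\end{proof}

\section{Proof of Theorem \ref{connes}}

The homomorphism given by Theorem \ref{rigidity} need not respect the involution. To correct this, we extend the unitarization theorem of Bachner \cite[Theorem 1.1]{Ba} from matrices to II$_1$-factors. The defect operator below, the three-term inequality, and the minimization of a log-determinant all appear in \cite{Ba}. We include full proofs in the generality needed here. Our proof of Lemma \ref{triangle} is different and gives the constant $1/6$, whereas \cite[Proposition 5.3]{Ba} gives $1/3$.

For an invertible element $b$ of a II$_1$-factor $\cN$, put
\[
\xi(b)=(1-b^*b)(1+b^*b)^{-1}=2(1+b^*b)^{-1}-1 .
\]
This is a self-adjoint contraction, and $\xi(b^{-1})=1-2(1+bb^*)^{-1}$. Since $b^*b$ and $bb^*$ are unitarily equivalent,
\begin{equation}\label{sym}
\tau(\xi(b^{-1}))=-\tau(\xi(b)),\qquad \|\xi(b^{-1})\|_2=\|\xi(b)\|_2 .
\end{equation}

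\begin{lemma}\label{triangle}
Let $x,y,z\in\cN$ satisfy $xyz=1$. Put
\begin{align*}
\alpha&=\tau(\xi(x)\xi(y^{-1}))+\tau(\xi(y)\xi(z^{-1}))+\tau(\xi(z)\xi(x^{-1})),\\
\beta&=\|\xi(x)\|_2^2+\|\xi(y)\|_2^2+\|\xi(z)\|_2^2 .
\end{align*}
Then $\alpha\ge\beta/6$.
\end{lemma}

\begin{proof}
We work in $\bM_3(\cN)$, acting on $L^2(\cN)^3$, with $\Tr1=3$. Let $P_x,P_y,P_z$ be the projections onto
\[
\{(-xv,0,v)\},\qquad\{(0,v,-yv)\},\qquad\{(v,-zv,0)\},
\]
respectively. Each has trace $1$. All three subspaces lie in the kernel of the map $(v_1,v_2,v_3)\mapsto v_1+xyv_2+xv_3$. The projection $E$ onto this kernel has trace $2$. So $T=P_x+P_y+P_z$ satisfies $0\le T\le3E$.

The projection onto a graph $\{(v,-bv)\}$ is
\[
\begin{pmatrix}\frac12(1+\xi(b))&-\kappa(b)^*\\-\kappa(b)&\frac12(1+\xi(b^{-1}))\end{pmatrix},\qquad \kappa(b)=b(1+b^*b)^{-1},
\]
and $|\kappa(b)|^2=\frac14(1-\xi(b)^2)$. Using \eqref{sym}, we find
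\begin{gather*}
\Tr(P_xP_y+P_yP_z+P_zP_x)=\tfrac14(3+\alpha),\\
\Tr(P_xP_yP_z)=-\gamma,\qquad\text{where }\gamma=\tau(\kappa(x)\kappa(y)\kappa(z)).
\end{gather*}
Hence $\Tr T^2=3+\frac12(3+\alpha)$ and $\Tr T^3=3+\frac32(3+\alpha)-6\re\gamma$. It follows that
\[
\Tr\bigl((T-\tfrac32E)^2\bigr)=\frac\alpha2,\qquad
\Tr\bigl(T(T-\tfrac32E)^2\bigr)=\frac34(1-8\re\gamma).
\]
Since $T\le3$, we obtain $\alpha\ge\frac12(1-8\re\gamma)$. By H\"older's inequality and the inequality of arithmetic and geometric means,
\[
8|\gamma|\le\frac13\sum_{b=x,y,z}\tau\bigl((1-\xi(b)^2)^{3/2}\bigr)\le1-\frac\beta3 .
\]
Thus $\alpha\ge\beta/6$.
\end{proof}

From now on, $\Lambda$ is a fixed group as in statement (A) of Section \ref{groups}.

\begin{prop}\label{unitarize}
Let $\cN_i$ be II$_1$-factors. Let $D$ be the rank ultraproduct of the $S(\cN_i)$ and $\cQ$ the tracial ultraproduct of the $\cN_i$, along the same ultrafilter. For every homomorphism $\pi$ from $\Lambda$ to the group of units of $D$, there is a homomorphism $\sigma:\Lambda\to U(\cQ)$ such that
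\[
\sum_gn_g\pi(g)=0\quad\Longrightarrow\quad\sum_gn_g\sigma(g)=0
\]
for every finitely supported family of integers $n_g$.
\end{prop}

\begin{proof}
We omit the index $i$, and all limits are taken along the ultrafilter. For each generator $s$, lift $\pi(s)$ to $u|x|\in S(\cN)$ with $u$ unitary. Replace $|x|$ by $1$ on its spectral subspace for the complement of $[K^{-1},K]$, where $K$ is large and depends on $i$. This gives a lift $a_s$ that is invertible in $\cN$. Put $a_{s^{-1}}=a_s^{-1}$.

{\bf Step 1.} For invertible $g\in\cN$, put $b_s=ga_sg^{-1}$ and
\[
\Phi(g)=\sum_{s\in\Sigma}\deg(s)\,\tau\bigl(\log(1+b_s^*b_s)\bigr),\qquad
Z(g)=\sum_{s\in\Sigma}\deg(s)\,\xi(b_s).
\]
Thus $\Phi\ge0$ is a weighted sum of logarithms of Fuglede--Kadison determinants. If $g$ moves according to $g'=hg$ with $h=h^*$, then $b_s'=hb_s-b_sh$, and
\begin{align*}
\frac{d}{dt}\tau\bigl(\log(1+b_s^*b_s)\bigr)
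&=2\tau\bigl(h\,[(1+b_s^*b_s)^{-1}-(1+b_sb_s^*)^{-1}]\bigr)\\
&=\tau\bigl(h\,[\xi(b_s)+\xi(b_s^{-1})]\bigr).
\end{align*}
Hence $\Phi'=2\tau(hZ)$. The function $Z$ is bounded in norm, and it is Lipschitz on sets where $g$ and $g^{-1}$ are bounded. So the equation $g'=-Z(g)g$, $g(0)=1$, has a solution for all $t\ge0$. Along it, $\Phi'=-2\|Z\|_2^2$. As $\Phi\ge0$, we get $\inf_g\|Z(g)\|_2=0$. We choose $g$ in each coordinate so that $\|Z\|_2\to0$.

{\bf Step 2.} Write $\xi_s=\xi(b_s)$ and $V=\sum_{s\in\Sigma}\deg(s)\|\xi_s\|_2^2$. We claim that $V\to0$.

Let $xyz$ be a relator. Then $\rho(b_z-(b_xb_y)^{-1})\to0$. For invertible $b,b'$ we have $\rho(b^{-1}-b'^{-1})=\rho(b-b')$ and $\rho(\xi(b)-\xi(b'))\le2\rho(b-b')$. The latter gives $\|\xi(b)-\xi(b')\|_2^2\le8\rho(b-b')$. So the inequality of Lemma \ref{triangle} holds for $b_x,b_y,b_z$ up to an error $o(1)$. Summing over the relators and using \eqref{sym}, we obtain
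\[
2\sum_{\{s,t\}}\tau(\xi_s\xi_t)\ge\frac V6-o(1),
\]
where the sum runs over the edges of the link. On the other hand, split the function $s\mapsto\xi_s$ into its degree-weighted mean and the remainder. With $\mu=\max\{1-\lambda_1,0\}<1/6$, the spectral gap gives
\[
2\sum_{\{s,t\}}\tau(\xi_s\xi_t)\le\mu V+\frac{\|Z\|_2^2}{\sum_s\deg(s)} .
\]
This proves the claim.

{\bf Step 3.} Let $u_s$ be the unitary in the polar decomposition of $b_s$. Since $\|\xi_s\|_2\to0$, Chebyshev's inequality provides $\tilde b_s\in\cN$ with
\[
\rho(b_s-\tilde b_s)\to0,\qquad\|\tilde b_s-u_s\|\to0 .
\]
Let $P$ be a non-commutative polynomial over $\mathbb Z$ in variables indexed by $\Sigma$, and suppose that it vanishes at $(\pi(s))_s$. Conjugation preserves rank, so $\rho(P(b))\to0$, and hence $\rho(P(\tilde b))\to0$. As $P(\tilde b)$ is bounded in norm along the ultrafilter, $\|P(\tilde b)\|_2\to0$. Therefore $\|P(u)\|_2\to0$. This applies in particular to the defining relations of $\Lambda$. So $s\mapsto(u_s)$ defines the required homomorphism $\sigma$.
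\end{proof}

The next lemma is a form of the extension argument of Chifan, Drimbe and Ioana \cite{CDI}.

\begin{lemma}\label{extend}
Let $\mathcal P$ be a separable II$_1$-factor and $H\subset U(\mathcal P)$ a finitely generated group. Then there are a separable II$_1$-factor $\tilde{\mathcal P}\supset\mathcal P$ and a homomorphism $\Lambda\to U(\tilde{\mathcal P})$ whose image contains $H$.
\end{lemma}

\begin{proof}
By (B), $\Lambda$ has a quotient $G$ that is a wreath-like product of $H$ and some group $C$. Identify $H_1$ with $H$. Choose $k_b\in G$ with $\epsilon(k_b)=b$ and $k_1=1$. Define $\chi$ on $\bigoplus_bH_b$ by
\[
\chi\Bigl(\prod_bk_bh_bk_b^{-1}\Bigr)=\prod_b\tau(h_b),\qquad h_b\in H,
\]
and extend it by zero to $G$. Then $\chi$ is positive definite. It is also invariant under conjugation. Indeed, for $g\in G$ the element $k_{\epsilon(g)b}^{-1}gk_b$ lies in $\bigoplus_bH_b$, so it acts on $H$ by an inner automorphism.

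The GNS construction for $\chi$ gives a separable tracial von Neumann algebra $\mathcal P_1$ and a homomorphism $G\to U(\mathcal P_1)$. Since $\chi|_H=\tau|_H$, the image of $H$ generates a trace-preserving copy of $H''\subset\mathcal P$. Take for $\tilde{\mathcal P}$ any separable II$_1$-factor containing the amalgamated free product $\mathcal P*_{H''}\mathcal P_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connes}]
{\bf Construction of $\cM$.} Let $g$ be a unitary in a II$_1$-factor and let $k\ge1$. By Dixmier's averaging theorem, there are unitaries $u_1,\dots,u_m,v$ in the factor and $r\in\mathbb Q$ such that
\begin{equation}\label{dixmier}
\frac1m\sum_{j=1}^mu_j(g+g^{-1})u_j^{-1}-r=\frac1k(v+v^{-1}).
\end{equation}
Here we use that a self-adjoint element of norm at most $2/k$ has the form on the right.

Let $\cM_0$ be the given factor. Let $\Gamma_0\subset U(\cM_0)$ be a countable group that generates $\cM_0$ and contains the scalar $\mathrm i=\sqrt{-1}$. Suppose that $\cM_j$ and $\Gamma_j$ have been constructed for $j\le n$, with an enumeration of each $\Gamma_j$. Let $H_n\subset\Gamma_n$ be generated by the first $n$ elements of each of $\Gamma_0,\dots,\Gamma_n$. Apply Lemma \ref{extend} to $H_n\subset U(\cM_n)$, and put $\cM_{n+1}=\tilde\cM_n\bar\otimes\cR$. Choose a countable group $\Gamma_{n+1}\supset\Gamma_n$ of unitaries that generates $\cM_{n+1}$ and contains unitaries as in \eqref{dixmier} for all $g\in\Gamma_n$ and all $k$.

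Let $\cM$ be the tracial inductive limit of the $\cM_n$, and put $\Gamma=\bigcup\Gamma_n=\bigcup H_n$. Then $\cM$ is a separable II$_1$-factor generated by $\Gamma$. The successive copies of $\cR$ provide non-commuting central sequences, so $\cM\cong\cM\bar\otimes\cR$ \cite{McD}. Every $H_n$ lies in the image of a homomorphism $\Lambda\to U(\cM)$.

{\bf The embedding.} Suppose that $(\cM,\rho)$ has a bi-Lipschitz embedding into $S(\cN)$. Since $\bM_n(\cM)\cong\cM$ for all $n$, the sequence $c_n(\cM,S(\cN))$ is bounded. The desired conclusion is unchanged when $\cN$ is replaced by $\cN^{\op}$. So by Theorem \ref{rigidity}, we may assume that there is a unital ring homomorphism $\pi$ from $\cM$ into a rank ultraproduct of algebras $S(\cN^{t_i})$.

Compose $\pi$ with a homomorphism $\Lambda\to U(\cM)$ whose image contains $H_n$, and apply Proposition \ref{unitarize}. The resulting representation of $\Lambda$ respects the integer linear relations that hold in $\cM$. It therefore induces a unitary representation of $H_n$, in a tracial ultraproduct of the $\cN^{t_i}$, that respects these relations. Taking a further ultraproduct over $n$, we obtain a homomorphism
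\[
\sigma:\Gamma\to U(\cQ)
\]
that respects all integer linear relations among elements of $\Gamma$. Here $\cQ$ is again a tracial ultraproduct of amplifications of $\cN$.

The unitary $\sigma(\mathrm i)$ commutes with $\sigma(\Gamma)$, and $\sigma(\mathrm i)^2=-1$. A non-zero corner of $\cQ$ is also an ultraproduct of amplifications of $\cN$. Cutting down by a spectral projection, we may thus assume that $\sigma(\mathrm i)=\pm\mathrm i$.

After clearing denominators, \eqref{dixmier} is an integer linear relation, so $\sigma$ preserves it. Taking traces in $\cM$ and in $\cQ$, we see that both $2\re\tau(g)$ and $2\re\tau_\cQ(\sigma(g))$ lie within $2/k$ of $r$. Since $k$ is arbitrary,
\[
\re\tau_\cQ(\sigma(g))=\re\tau(g),\qquad g\in\Gamma .
\]
Apply this also to $\mathrm ig$. If $\sigma(\mathrm i)=\mathrm i$, we get $\tau_\cQ(\sigma(g))=\tau(g)$, so $\sigma$ extends to an embedding of $\cM$ into $\cQ$. If $\sigma(\mathrm i)=-\mathrm i$, we get $\tau_\cQ(\sigma(g))=\tau(g^{-1})$, and then $\cM^{\op}$ embeds into $\cQ$.

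For the last assertion, take for $\cM_0$ a separable II$_1$-factor that is not Connes embeddable \cite{MIP}. Connes embeddability passes to amplifications, opposites and separable subalgebras of ultraproducts. So $\cM$ has no bi-Lipschitz embedding into $S(\cN)$ when $\cN$ is Connes embeddable.
\end{proof}

\section{Remarks and examples}

For a field $K$, let $\mathfrak C_K$ be von Neumann's continuous ring, the completion of $\varinjlim\bM_{2^k}(K)$ in the normalized rank metric.

\begin{corollary}\label{char}
Let $K$ be a field, and let $B$ be a rank ring that is an algebra over a field of a different characteristic. Then there is $\eta>0$ such that $c_n(K,B)\ge n^\eta$ for all large $n$. In particular:
\begin{enumerate}
\item $\mathfrak C_K$ has no bi-Lipschitz embedding into $\mathfrak C_{K'}$ if $\operatorname{char}K\neq\operatorname{char}K'$;
\item for a II$_1$-factor $\cM$ and a prime $p$, neither of $S(\cM)$ and $\mathfrak C_{\mathbb F_p}$ has a bi-Lipschitz embedding into the other.
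\end{enumerate}
\end{corollary}

\begin{proof}
Some prime is zero in one of $K$ and $B$ and invertible in the other. This excludes condition (ii) of Theorem \ref{rigidity}. For (1) and (2), note that $\mathfrak C_K$ contains a rescaled isometric copy of every $\bM_n(K)$, and $S(\cM)$ contains one of every $\bM_n(\mathbb C)$.
\end{proof}

\begin{remark}\label{sofic}\rm
Take $B=\mathbb C$ in Theorem \ref{rigidity}. Then $S(\cM)$ embeds as a unital ring into a rank ultraproduct of complex matrix algebras if and only if $c_n(S(\cM),\mathbb C)=n^{o(1)}$. In that case every countable subgroup of $U(\cM)$ is linear sofic in the sense of \cite{AP}. So if $U(\cM)$ contains one of the groups constructed in \cite{Ba}, then $c_n(S(\cM),\mathbb C)$ grows at least like a power of $n$.
\end{remark}

\begin{example}\label{shear}\rm
The form $aJ(x)b$ of \cite{HKS} has no counterpart for bi-Lipschitz maps. Let $(p_t)_{0\le t\le1}$ be an increasing family of projections in $\cM$ with $\tau(p_t)=t$, and let $h:S(\cM)\to[0,1]$ be any $1$-Lipschitz function. Then $\rho(p_{h(x)}-p_{h(y)})\le\rho(x-y)$. Hence
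\[
\begin{pmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{pmatrix}\mapsto
\begin{pmatrix}x_{11}&x_{12}+p_{h(x_{21})}\\x_{21}&x_{22}\end{pmatrix}
\]
is a bijection of $\bM_2(S(\cM))$ that is $2$-Lipschitz together with its inverse. It is affine only when $h$ is constant.
\end{example}

\begin{example}\rm
Neither amplifications nor ultraproducts can be omitted from Theorem \ref{rigidity}. Let $A=\overline{\mathbb Q}$ and $B=\mathbb Q$. A finite subset of $\bM_n(A)$ has its entries in a number field, of degree $d$ say. The regular representation of this field in $\bM_d(\mathbb Q)$ multiplies all ranks by $d$, so $c_n(A,B)=1$. However, $\overline{\mathbb Q}$ embeds neither into any $\bM_r(\mathbb Q)$ nor into an ultrapower of $\mathbb Q$.
\end{example}

\begin{remark}\rm
The ring-theoretic conclusion of Theorem \ref{rigidity} holds for every II$_1$-factor, but the tracial conclusion of Theorem \ref{connes} is proved only for the factors constructed above. We do not know whether it holds for all McDuff factors. We also do not know whether a bi-Lipschitz embedding of the whole of $S(\cM)$ into $S(\cN)$ forces $\cM$ or $\cM^{\op}$ to embed into a single amplification of $\cN$. Finally, it is open whether uniform embeddings can replace bi-Lipschitz ones in our results.
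\end{remark}

\end{document}
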